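\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\alc}{\overline{\mathbf{a}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

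\begin{document}

\title{On dense homomorphisms of $\pi_1(\PP^1-\cR)$ into compact simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact, simply connected, almost simple Lie group. Balaji and Pandey gave a criterion for the existence of an irreducible homomorphism $\pi_1(\PP^1-\cR)\to K$ with prescribed local conjugacy classes. We give a criterion, for all $K$ and all classes, for the existence of one with \emph{dense image}. When two of the classes are regular we solve the problem explicitly in every type: outside the classical hypergeometric case and four listed families, a dense homomorphism exists exactly when the facet inequalities of the multiplicative Horn polytope hold strictly.
\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

Let $G$ be a simply connected almost simple complex group of rank $r$, and let $K$ be a maximal compact subgroup, with Lie algebra $\fk$. Let $\cR=\{p_1,\dots,p_s\}\subset\PP^1$ with $s\ge3$, and fix conjugacy classes $C_1,\dots,C_s$ of $K$. A homomorphism $\pi_1(\PP^1-\cR)\to K$ with these local monodromies is a tuple $\bc=(c_1,\dots,c_s)\in\prod C_i$ with $c_1\cdots c_s=1$. We call it a \emph{solution}. It is \emph{irreducible} if it fixes no non-zero vector of $\fk$, and \emph{dense} if it generates a dense subgroup of $K$. The first condition is much weaker, since an irreducible solution may generate a finite group or normalize a torus. This paper is about the existence of dense solutions.

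The classes are given by a point $\bt=(\theta_i)\in\alc^s$, where $\alc$ is the closed Weyl alcove and $\exp(2\pi\sqrt{-1}\,\theta_i)\in C_i$. The class $C_i$ is \emph{regular} if $\theta_i$ is interior to $\alc$. Let
\[
\Delta^{den}\subset\Delta^{s}\subset\Delta^{ss}\subset\alc^s
\]
be the sets of $\bt$ which admit, respectively, a dense solution, an irreducible solution, and a solution. Let $\Delta^\circ$ be the interior of $\Delta^{ss}$ relative to $\alc^s$.

The polytope $\Delta^{ss}$ was described through Gromov--Witten numbers by Agnihotri--Woodward \cite{aw} and Belkale \cite{be} for $\SU(n)$, and by Teleman--Woodward \cite{tw} in general. Belkale--Kumar \cite{bk} found the irredundant system of inequalities (see also Ressayre \cite{re}), and $\Delta^\circ$ is where these hold strictly. Using the parahoric torsors of \cite{bs}, Balaji--Pandey \cite{bp} showed that $\Delta^s$ is obtained by making all the inequalities of \cite{tw} strict.

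Call $\bt$ \emph{rigid} if $\sum\dim C_i=2\dim K$. A central class can be absorbed into another class, so suppose that there is none. If $C_1$ and $C_2$ are regular, rigidity means that $s=3$ and $\dim C_3=2r$. Then $K$ is $\SU(n)$ or $\Spin(2r+1)$, and $c_3$ acts in the standard representation as a multiple of a pseudo-reflection. This is the hypergeometric case, where the closure of the monodromy group was determined by Schwarz \cite{sch} and Beukers--Heckman \cite{bh}. Our main theorem settles all the other cases with two regular classes.

\begin{thm}\label{mt}
Suppose that $C_1$ and $C_2$ are regular, that no $C_i$ is central, and that $\bt$ is not rigid. Then a dense solution exists if and only if $\bt\in\Delta^\circ$ and none of the following holds.
\begin{itemize}
\item[(a)] $K\cong\Spin(n)$ with $n=3$ or $n\ge5$, and there are signs $\epsilon_i$ with product $1$ such that, in the vector representation (any one of the three if $n=8$), $\epsilon_1$ and $\epsilon_2$ are double eigenvalues of $c_1$ and $c_2$ respectively, and $\sum_{i\ge3}\rk(c_i-\epsilon_i)=2$.
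\item[(b)] $K=\SU(3)$, $s=3$, and the eigenvalues of each class are the three cube roots of $1$.
\item[(c)] $K=\SU(4)$, $s=3$, and after multiplication by three scalars with product $1$ the classes have eigenvalues $(1,-1,u,u^{-1})$, $(1,-1,v,v^{-1})$ and $(1,1,-1,-1)$.
\item[(d)] $K=\Sp(3)\subset\SU(6)$, $s=3$, and the classes have eigenvalues $(\pm\sqrt{-1},\pm u,\pm u^{-1})$, $(\pm\sqrt{-1},\pm v,\pm v^{-1})$ and $\pm(1,1,1,1,-1,-1)$.
\end{itemize}
\end{thm}

In particular there is no exception for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, for $\SU(n)$ with $n\ge5$, or for $\Sp(r)$ with $r\ge4$.

We turn to arbitrary classes. For a closed subgroup $H\subset K$, possibly disconnected or finite, write $\fk=\fh\oplus\fm$ orthogonally. For $c\in H$ let $\delta(c)$ be the rank of $\Ad c-1$ on $\fm$. Suppose that $H$ contains an irreducible solution $\bc$. We call $H$ a reduction of $\bc$ \emph{of the minus 1 type} if
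\begin{equation}\label{minusone}
\sum_{i=1}^s\delta(c_i)=2\dim\fm .
\end{equation}
The name is taken from a condition on parabolic reductions in \cite{bp}. Here it says that the canonical extension of the unitary local system $\fm_\CC$, which has degree $-\frac12\sum\delta(c_i)$, has slope $-1$.

Consider the linear functions $\bt\mapsto(\alpha-\beta)(\theta_i)$, where each of $\alpha,\beta$ is a root or zero. The \emph{flat} $F(\bt)$ is the affine space of all $\bt'$ such that each of these functions which is integral at $\bt$ takes the same value at $\bt'$. Only finitely many flats arise from points of $\alc^s$.

\begin{thm}\label{mt2}
Let $K$ and the classes be arbitrary, and let $\bt\in\Delta^s$.
\begin{itemize}
\item[(i)] We have $\bt\in\Delta^{den}$ if and only if no irreducible solution has a reduction $H\ne K$ of the minus 1 type. In that case the dense solutions are open and dense among all solutions. Otherwise every solution is conjugate into $H$.
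\item[(ii)] There is a finite set $\Sigma$ of rational rigid points, depending only on $K$ and $s$, such that if $\bt\notin\Delta^{den}\cup\Sigma$ then $F(\bt)$ does not meet $\Delta^{den}$.
\end{itemize}
\end{thm}

Thus $\Delta^{den}$ is obtained from $\Delta^s$ by deleting finitely many flats and finitely many points. Corollary \ref{test} turns this into a verifiable criterion: the computation of a rank on the trivial bundle with generic Borel structures.

\subsection{Some remarks on the method and its scope}
Comparing the deformations of a solution in $H$ and in $K$ is a method which rests on Weil \cite{we}. Larsen--Lubotzky--Marion \cite{llm} used it to produce dense representations of triangle groups. It becomes an exact criterion here because the space of irreducible solutions is connected. The proof of Theorem \ref{mt2}(ii) uses a form of Gabber's torus trick \cite[Chapter 1]{ka}. The division into cases in \S\ref{classical} is the usual one of Dynkin and Aschbacher. Topological generation by prescribed classes, with no condition on the product, is studied in \cite{bgg1,bgg2}, and Corollary \ref{gen} relates the two problems. When fewer than two classes are regular we obtain a finite test, but we do not list the deleted flats.

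\subsection{Layout}
In \S\ref{setup} we collect the known results that we need. In \S\ref{main} we deduce Theorem \ref{mt} from three propositions. Two are group theoretic, and are proved in \S\ref{exceptional} and \S\ref{classical}. The third is proved in \S\ref{deformation} together with Theorem \ref{mt2}. That section depends only on \S\ref{setup}.

\section{The solution space $Z_{\bt}$}\label{setup}

\subsection{The polytopes}
By \cite{tw}, $\Delta^{ss}$ is defined in $\alc^s$ by the finitely many inequalities
\begin{equation}\label{twineq}
\sum_i(w_i\omega_P)(\theta_i)\le d .
\end{equation}
Here $P$ is a maximal parabolic subgroup with fundamental weight $\omega_P$, and the degree $d$ Gromov--Witten number of the Schubert classes $w_1,\dots,w_s$ of $G/P$ is non-zero. By \cite[\S3]{bp}, the same inequalities made strict define $\Delta^s$. So $\Delta^s$ is convex and contained in $\Delta^\circ$.

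\begin{lem}\label{interior}
If $\bt\in\Delta^\circ$ and some $C_i$ is regular, then $\bt\in\Delta^s$.
\end{lem}
\begin{proof}
Suppose that \eqref{twineq} is an equality at $\bt$. As $w_i\omega_P\neq0$ and $\theta_i$ is interior to $\alc$, an arbitrarily small change of $\theta_i$ within $\alc$ violates it. This contradicts $\bt\in\Delta^\circ$.
\end{proof}

\subsection{Connectedness}\label{conn}
Let $Z_{\bt}$ be the space of solutions and $Z^{irr}_{\bt}$ the open subset of irreducible ones. The space $Z_{\bt}$ is a fibre of a group valued moment map, and it is connected because $K$ is simply connected \cite[Theorem 7.2]{amm}. It is also the zero level of an ordinary moment map on a neighbourhood in $\prod C_i$ \cite[\S3]{amm}. So its principal orbit type stratum is open, dense and connected \cite[\S5]{sl}. If $\bt\in\Delta^s$, this stratum meets $Z^{irr}_{\bt}$ and hence lies in it. Therefore \emph{$Z^{irr}_{\bt}$ is connected and dense in $Z_{\bt}$}.

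\subsection{Group theoretical facts}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item $K$ has countably many conjugacy classes of closed subgroups. Every proper closed subgroup lies in a maximal one, and the maximal ones form finitely many classes. (For the last two assertions: $K$ is isolated in the compact space of its closed subgroups \cite{fi}, and all closed subgroups near a given one are conjugate into it \cite{mz}.)
\item The fixed algebra of an automorphism of a compact semisimple Lie algebra has rank equal to the number of orbits on the nodes of the Dynkin diagram.
\item A non-central class has dimension at least $2r$. In $\Sp(r)$, $r\ge3$, it has dimension at least $4(r-1)$, with equality only for the centralizer $\Sp(1)\times\Sp(r-1)$.
\item If $H\ne K$ and $c\in H$ is not central, then $\delta(c)\ge1$. Indeed the subalgebra generated by $\fm$ is an ideal, hence is $\fk$.
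\end{enumerate}

\section{Main Theorem}\label{main}

\begin{proof}[Proof of Theorem \ref{mt}]
Suppose that a dense solution exists. Then $\bt\in\Delta^s\subset\Delta^\circ$. Let $U$ be a non-trivial irreducible representation of $K$ and let $t_i$ be scalars with product $1$. The operators $t_i^{-1}c_i$ act irreducibly on $U$ and have product $1$. So Scott's inequality \cite{sc} gives
\[
\sum_i\rk(c_i-t_i\mid U)\ge2\dim U .
\]
This fails in each of the four cases, for $t_i$ chosen to give the following bounds on the ranks.
\[
\begin{array}{c|c|c|c}
 &U&\text{sum of ranks at most}&2\dim U\\ \hline
\text{(a)}&\CC^n&(n-2)+(n-2)+2&2n\\
\text{(b)}&\Sym^3\CC^3&6+6+6&20\\
\text{(c)}&\Sym^2\CC^4&7+7+4&20\\
\text{(d)}&\Lambda^3_0\CC^6&11+11+4&28
\end{array}
\]
In (a) take $t_i=\epsilon_i$. In (b), and in (c) after rescaling, take $t_i=1$. In (d) the weights of $U$ are $\pm e_1\pm e_2\pm e_3$ and $\pm e_j$. The torus element $(u,-u^{-1},\sqrt{-1})$ has each of the eigenvalues $\pm\sqrt{-1}$ at least three times, and $c_3$ has an eigenvalue $t_3=\pm1$ ten times. Choose $t_1,t_2\in\{\pm\sqrt{-1}\}$ with $t_1t_2t_3=1$.

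Conversely let $\bt\in\Delta^\circ$, and suppose that there is no dense solution. By Lemma \ref{interior}, $\bt\in\Delta^s$. By Proposition \ref{deform}(3) there is an irreducible solution $\bc$ such that \emph{every} closed subgroup $H$ containing $\bc$ satisfies \eqref{minusone}. The closure $H_0$ of the group generated by $\bc$ is proper. Put $x=c_1$ and $y=c_2$. For a proper closed $H\supset H_0$ put
\[
h=\dim\fh,\qquad a=\max(\dim\fm^x,\dim\fm^y),\qquad b=r-a .
\]
Since $\fk^x$ and $\fk^y$ are Cartan subalgebras, $b=\min(\dim\fh^x,\dim\fh^y)$. Equation \eqref{minusone} becomes
\begin{equation}\label{key}
\sum_{i\ge3}\delta(c_i)=\dim\fm^x+\dim\fm^y\le2a .
\end{equation}
We have $a\ge1$ by \S\ref{facts}(4), and $\fh\ne0$ because $\bt$ is not rigid. Proposition \ref{exc} shows that $K$ is classical. Proposition \ref{cla} then shows that one of (a)--(d) holds.
\end{proof}

The notation and assumptions of the second half of this proof remain in force in \S\ref{exceptional} and \S\ref{classical}.

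\section{Reductions in the exceptional groups}\label{exceptional}

\begin{lem}\label{iso}
Let $N$ be the number of positive roots of $K$, and let $N_b$ be the largest number of positive roots of a Levi subgroup of semisimple rank at most $b$. Then $\dim\fm\ge a+N-N_b$. Moreover, if $b\le1$ then $h\le4r$.
\end{lem}
\begin{proof}
Say $a=\dim\fm^x$. Let $X$ be a generic element of the abelian algebra $\fm^x$, and let $\fl$ be its centralizer. The centre of $\fl$ contains $\fm^x$, so $\dim\fk/\fl\ge2(N-N_b)$. The skew form $\langle X,[\cdot,\cdot]\rangle$ on $\fk$ has radical $\fl$ and vanishes on $\fh$. Hence
\[
h\le\dim(\fh\cap\fl)+\tfrac12\dim\fk/\fl\le\dim\fl-a+\tfrac12\dim\fk/\fl ,
\]
which gives the first claim. If $b\le1$, then by \S\ref{facts}(2) all simple factors of $\fh$ have type $A_1$ or $A_2$. This gives the second.
\end{proof}

\begin{prop}\label{exc}
The group $K$ is not exceptional.
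\end{prop}
\begin{proof}
Suppose that it is, and take $H$ maximal. As $\bc$ is irreducible, $H_\CC$ lies in no proper parabolic subgroup. So its closed overgroups are reductive, and it is a maximal closed subgroup of $G$.

Burness--Gerhardt--Guralnick \cite{bgg1} prove the following. If $M\subset G$ is a maximal closed subgroup of positive dimension, then the fixed locus in $G/M$ of a non-central element has dimension at most $\lambda\dim G/M$, where
\[
\lambda=\tfrac{15}{19},\ \tfrac79,\ \tfrac{10}{13},\ \tfrac34,\ \tfrac23\qquad\text{for}\qquad E_8,\ E_7,\ E_6,\ F_4,\ G_2 .
\]
The fixed locus of $c_3$ in $G/H_\CC$ has dimension $\dim\fm-\delta(c_3)$ at the base point. So \eqref{key} gives, in the same order,
\begin{equation}\label{upper}
\dim\fm\le\tfrac{19}2a,\quad 9a,\quad \tfrac{26}3a,\quad 8a,\quad 6a .
\end{equation}
We compare this with Lemma \ref{iso}.

The simple factors of a Levi subgroup have Coxeter number at most that of $K$, so $N_b\le bN/r$. Thus $\dim\fm\ge16a$ for $E_8$ and $\dim\fm\ge10a$ for $E_7$. For $E_6$ and $a=1,2,3,4$ we have $N_b=20,12,6,3$, so $\dim\fm\ge17,26,33,37$; for $a\ge5$ we have $\dim\fm\ge78-24=54$. For $F_4$ and $a=1,2$ we have $N_b=9,4$, so $\dim\fm\ge16,22$; for $a\ge3$ we have $\dim\fm\ge52-16=36$. Each of these contradicts \eqref{upper}.

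Let $K=G_2$. If $a=2$, then $\fh$ is abelian and $h\ge2$. So $H$ is the normalizer of a maximal torus, which is not maximal. If $a=1$, then $h\ge8$, so $H=\SU(3).2$ and $\fm=\CC^3$. A non-trivial element of $\SU(3)$ has $\delta\ge4$. The other elements of $H$ are antilinear on $\fm$ and have $\delta\ge3$. This contradicts \eqref{key}.
\end{proof}

\section{Reductions in the classical groups}\label{classical}

\begin{prop}\label{cla}
If $K$ is classical, one of (a)--(d) holds.
\end{prop}

The proof occupies this section. Let $V=\CC^n$ be the standard representation of $K$, where $K$ is $\SU(n)$ with $n\ge2$, or $\Sp(n/2)$ with $n\ge6$, or $\Spin(n)$ with $n=5$ or $n\ge7$. Put $\kappa=2$ for $\SU$ and $\kappa=1$ otherwise. In $\SU$ and $\Sp$ a regular element has distinct eigenvalues. In a spin group only $\pm1$ can be repeated, at most twice, and $1$ is simple when $n$ is odd.

Let $\nu(c)$ be the codimension of a largest eigenspace of $c$ in $V$. Since $\bt$ is not rigid,
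\begin{equation}\label{nu}
\sum_{i\ge3}\nu(c_i)\ge2 .
\end{equation}
In $\SU(n)$ a class with multiplicities $m_\lambda$ has dimension $n^2-\sum m_\lambda^2\ge n\nu$, with equality only if all multiplicities equal $n-\nu$. Hence
\begin{equation}\label{sudim}
\sum_{i\ge3}\dim C_i\ge n\sum_{i\ge3}\nu(c_i)\ge2n .
\end{equation}
Both are equalities only if $n=2$, or $n=s=3$, or $n=4$, $s=3$ and $c_3$ has two double eigenvalues.

\subsection{An invariant line}\label{line}
Suppose that $K\cong\Spin(m)$, where we allow $m=3$ and $m=6$, and that $H_0$ preserves a real line $L$ in a vector representation. Let $c_i$ act on $L$ by $\epsilon_i$, and let $H$ be the stabilizer of $L$. Then $\fm=L\otimes L^\perp$ and $\delta(c_i)=\rk(c_i-\epsilon_i)$. Also $\dim\fm^x\le1$, with equality only if $\epsilon_1$ is a double eigenvalue, and likewise for $y$. If the two sides of the equality in \eqref{key} were $1$, then $\bt$ would be rigid. So they are $2$, and (a) holds.

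\subsection{Reducible subgroups}\label{red}
Suppose that $V$ is reducible under $H_0$. As $\bc$ is irreducible, $K$ is not $\SU(n)$ and no non-zero isotropic subspace is invariant. So $H_0$ preserves a decomposition $V=V_1\perp V_2$ with $n_1\le n_2$, where $n_j=\dim V_j$. For its stabilizer, $\fm_\CC=V_1\otimes V_2$ and
\[
\dim\fm^c=\sum_\lambda m^1_\lambda m^2_\lambda ,
\]
where $m^j_\lambda$ are the multiplicities of $c$ on $V_j$. For $\Sp$ this gives $a=0$, which is impossible. For $\Spin(n)$ it gives $a\le2$, and $a\le1$ if $n$ is odd.

If all the $c_i$ with $i\ge3$ are scalar on one of the $V_j$, then $H_0$ acts on it through an abelian group, and \S\ref{line} applies. Otherwise some $c_i$ with $i\ge3$ is not scalar on $V_1$, so $n_2\le\delta(c_i)\le2a$. This forces $n_1=n_2=4$ and $s=3$. But then $c_3$ is scalar on neither summand, and $\delta(c_3)\ge16-10>2a$.

We may therefore assume that $V$ is irreducible under $H_0$. For $\Spin(8)$ we assume this of all three $8$-dimensional representations.

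\subsection{Imprimitive subgroups}\label{imp}
Suppose that $H_0$ permutes the blocks of an orthogonal decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\ge2$. Here the blocks have dimension $k$, and are non-degenerate if $\kappa=1$. Let $H$ be the stabilizer of the decomposition. Then $\fm_\CC$ is $\bigoplus_{j\ne l}\mathrm{Hom}(V_j,V_l)$ for $\SU$, and $\bigoplus_{j<l}V_j\otimes V_l$ otherwise.

We shall meet the following situation twice:
\begin{itemize}
\item[$(*)$] $K=\SU(4)$, $s=3$, the spectra of $x$ and $y$ are stable under $-1$, and $c_3$ has two double eigenvalues.
\end{itemize}
It is a case of (a). Indeed, on $\Lambda^2\CC^4$ both $1$ and $-1$ are double eigenvalues of $x$ and of $y$, and $c_3$ has an eigenvalue $\pm1$ of multiplicity $4$.

\subsubsection{The case $k=1$}
As $H$ is infinite, $K=\SU(n)$ and $\fh$ is a Cartan subalgebra. An eigenvalue of a monomial matrix $c$ occurs at most once in each cycle, so $c-1$ has rank at most $\nu(c)$ on $\fh$. Therefore
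\[
\sum_{i\ge3}\delta(c_i)\ge\sum_{i\ge3}\bigl(\dim C_i-\nu(c_i)\bigr)\ge(n-1)\sum_{i\ge3}\nu(c_i)\ge2(n-1).
\]
By \eqref{key} all these are equalities, and $x,y$ are $n$-cycles. We use the equality cases of \eqref{sudim}. If $n=2$, then \S\ref{line} applies to the line $\fh\subset\fk$. If $n=3$, then $c_3$ is also a $3$-cycle, and (b) holds. If $n=4$, then $(*)$ holds.

\subsubsection{The case $k\ge2$}
If $\nu(c)=1$, then $c$ preserves the blocks and $\delta(c)=\kappa(n-k)$. We claim that if $\nu(c)\ge2$ then
\begin{equation}\label{block}
\delta(c)/\kappa\ge2(n-k)-2\ \text{ for }\SU,\qquad \delta(c)\ge2(n-k)-3\ \text{ otherwise.}
\end{equation}

Suppose first that $c$ preserves every block. Then $\delta(c)/\kappa=\sum_{j<l}D_{jl}$, where $D_{jl}=k^2-\sum_\lambda m^j_\lambda m^l_\lambda$. If $c$ is non-scalar on two blocks $V_1,V_2$, then $D_{12}\ge2k-2$ and $D_{1l},D_{2l}\ge k$ for $l\ge3$. These add up to $2(n-k)-2$. Otherwise we may assume that $c$ is a scalar $\lambda_l$ on each $V_l$ with $l\ge2$. If the $\lambda_l$ are all equal, then each $D_{1l}\ge2k$. If, say, $\lambda_2\ne\lambda_3$, then $D_{23}=k^2$ and $D_{2j}+D_{3j}\ge k^2$ for $j\ne2,3$. In both cases the sum is at least $2(n-k)$.

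Suppose next that $c$ permutes $V_1,\dots,V_l$ cyclically, with $l\ge2$. The part of $\fm$ joining these blocks to the others contributes at least $(l-1)k(n-lk)$ to $\delta(c)/\kappa$. If $l\ge3$, the part joining consecutive blocks of the cycle contributes at least $(l-1)k^2$. The total is then at least $u(n-u)$ with $u=(l-1)k$, hence at least $k(n-k)$. If $l=2$, the part joining $V_1$ and $V_2$ contributes at least $k^2/2$ for $\SU$. In the other cases $c$ acts on it as $A\mapsto\gamma A^{T}$ on $k\times k$ matrices, with $\gamma$ diagonal in a suitable basis, and it contributes at least $k(k-1)/2$. The total exceeds $2(n-k)-2$ by at least
\[
(k-2)(n-2k)+\tfrac12(k-2)^2\ge0,\quad\text{respectively}\quad(k-2)(n-2k)+\tfrac12(k-1)(k-4)\ge-1 .
\]
This proves \eqref{block}. By \eqref{nu}, the same bounds hold for $\sum_{i\ge3}\delta(c_i)$.

For $\SU$ we have $a\le n-k$, so \eqref{key} forces $n=4$, $k=2$ and equality throughout. Then $s=3$, both $x$ and $y$ exchange the blocks, and $c_3$ has the same two eigenvalues on both blocks. So $(*)$ holds.

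For $\Sp$ we have $b\ge k/2$, so $2a\le n-k$. This gives $n-k\le3$, which is impossible as $n\ge6$ and $k$ is even.

For $\Spin$ we have $b\ge\lfloor(k-1)/2\rfloor$. If $k$ is odd, this gives $2a\le n-k+1$ and $n-k\le4$, which is impossible as $n\neq6$. If $k$ is even, it gives $n-k\le5$. Hence $n=8$, $k=4$, $2a\ge5$ and $b=1$. So $x$, say, permutes the four simple factors of $\fh$ cyclically. This means that $x$ exchanges the blocks and $\det(x^2|V_1)=-1$. But then $\det x=-1$, a contradiction.

\subsection{Four symmetric pairs}\label{sym}
Suppose that $H_0$ lies in the normalizer $H$ of one of the subgroups below.

In the first two cases $\dim\fm-h=r$. For $c\in H$, the pair $(\fk^c,\fh^c)$ is symmetric of rank at most $r$, so $\dim\fm^c-\dim\fh^c\le r$. Subtracting, we get $\dim C_i\le2\delta(c_i)$. So in these two cases
\begin{equation}\label{split}
\sum_{i\ge3}\dim C_i\le2(\dim\fm^x+\dim\fm^y)\le4a .
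\end{equation}

\subsubsection{$\SO(n)\subset\SU(n)$, $n\ge3$}
Here $a\le\lfloor n/2\rfloor$. By \eqref{sudim} and \eqref{split}, $n=4$, $s=3$, $c_3$ has two double eigenvalues, and $\dim\fm^x=\dim\fm^y=2$. After rescaling, the solution lies in $\mathrm O(4)$ and $x,y$ have determinant $-1$. If $c_3$ had eigenvalues $(w,w,w^{-1},w^{-1})$, then $\delta(c_3)$ would be $6>2a$. So (c) holds.

\subsubsection{$\mathrm U(r)\subset\Sp(r)$}
Here $a\le\lceil r/2\rceil$. By \S\ref{facts}(3) and \eqref{split}, $r=s=3$, the class $C_3$ is as in (d), and $\dim\fm^x=\dim\fm^y=2$. So $x,y\notin\mathrm U(3)$. They exchange two complementary subspaces, so their spectra are stable under $-1$. Each spectrum consists of six distinct numbers and is stable under inversion. So (d) holds.

\subsubsection{$\Sp(m)\subset\SU(2m)$, $m\ge2$}
If $m=2$, then \S\ref{line} applies. Let $m\ge3$. Here $a=m-1$, and the non-zero weights of $\fm_\CC=\Lambda^2_0V$ form the root system $D_m$. By \S\ref{facts}(3) for $D_m$ we get $\delta(c_3)\ge2m$, contradicting \eqref{key}.

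\subsubsection{$\mathrm U(r)\subset\SO(2r)$}
Write $V=W\oplus W^*$. Some element of $H_0$ exchanges the summands, so $r$ is even. Also $r\ne4$, since otherwise a half-spin representation is reducible. We have $2a\le r$ and $\fm_\CC=\Lambda^2W\oplus\Lambda^2W^*$. If $c_3$ exchanges the summands or is scalar on $W$, then $\delta(c_3)\ge r(r-1)/2$. Otherwise it has eigenvalues $\lambda_1\ne\lambda_2,\lambda_3,\dots,\lambda_r$ on $W$. For each $j\ge3$ one of $\lambda_1\lambda_j$, $\lambda_2\lambda_j$ is not $1$, so $\delta(c_3)\ge2(r-2)$. As $r\ge6$, both bounds contradict \eqref{key}.

\subsection{The remaining subgroups}
Now take $H=H_0$, and suppose that none of the earlier cases applies. The group $H$ permutes the $\fh$-isotypic components of $V$ transitively. If there are several, they give a decomposition as in \S\ref{imp}, after adding each to its dual when $\kappa=1$, unless $H$ normalizes $\mathrm U(r)$. So $V$ is isotypic and $\fh$ is semisimple. In particular $b\ge1$. For $\Spin(8)$, all three $8$-dimensional representations are isotypic. For $\SU(n)$, the group $H$ preserves no non-zero bilinear form up to scalars, and $n\ge4$.

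\begin{lem}\label{casimir}
We have $h-2b\ge\tau$, where $\tau$ is $(n-2)^2/2$ for $\SU$, $n(n-4)/4$ for $\Sp$, and $n(n-2)/4-2\lfloor n/2\rfloor$ for $\Spin$.
\end{lem}
\begin{proof}
Let $X_j$ be a basis of $\fh$ which is orthonormal for the Hilbert--Schmidt norm on $V$. By Schur's lemma, $\sum X_jX_j^*=h/n$. Let $c\in H$, and let $\Pi$ be the orthogonal projection whose kernel is a largest eigenspace of $c$. Any $X\in(\Ad c-1)\fh$ satisfies $(1-\Pi)X(1-\Pi)=0$, so $\|X\|^2\le2\|\Pi X\|^2$. Taking the $X_j$ to include a basis of this subspace, we get
\[
\dim(\Ad c-1)\fh\le2\sum_j\|\Pi X_j\|^2=2\nu(c)h/n .
\]

The lemma asserts that $h+2a\ge\sigma$, where $\sigma$ is $n^2/2$, $n^2/4$ or $n(n-2)/4$ respectively. Suppose that $h+2a<\sigma$. A class has dimension at least $n\nu$, $n\nu/2$ or $n(\nu-1)/2$ respectively. So if $\nu(c_i)\ge n/2$ for some $i\ge3$, then $\delta(c_i)\ge\sigma-h>2a$, contradicting \eqref{key}.

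Hence $\nu=\nu(c_i)<n/2$ for all $i\ge3$, and then $\dim C_i\ge\kappa\nu(n-\nu)$. As $\sigma\le\kappa n^2/4$, we obtain
\[
\delta(c_i)\ge\kappa\nu(n-\nu)-2\nu h/n>g(\nu):=\nu\bigl(\kappa(n/2-\nu)+4a/n\bigr).
\]
The function $g$ is concave and $g(n/2)=2a$. Also $2g(1)\ge g(2)\ge2a$, because $2a\le\kappa n$ and $n\ge4$. Now \eqref{nu} contradicts \eqref{key}.
\end{proof}

In the rest of the proof we name $\fh$ by its complexification.

\subsubsection{Tensor products}
Suppose that $\fh$ is not simple, or is not irreducible on $V$. Then $V=\CC^p\otimes\CC^q$ with $p,q\ge2$ and $\fh\subset\fsl_p\oplus\fsl_q$. When $\kappa=1$, the form is a product of $\fh$-invariant forms on the factors.

For $\SU$, the case $n=4$ is excluded, since $H$ would normalize $\SO(4)$. If $n=6$, then $\tau=8$. This forces $\fh=\fsl_2\oplus\fsl_3$, but then $h-2b\le7$. If $n\ge8$, then $h-2\le n^2/4<\tau$.

For $\kappa=1$ we have $h\le3+n(n+2)/8$. So Lemma \ref{casimir} leaves only $n\le10$ for $\Sp$ and $n\le14$ for $\Spin$.

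For $\Sp$ we have $\fh\subset\fsp_p\oplus\fso_q$, and $\tau=3,8,15$ for $n=6,8,10$. If $n=6$, then $\fh\subset\fsp_2\oplus\fso_3$ and $H$ cannot exchange the two factors, so $h-2b\le2$. If $n=8$, then $h\ge10$ forces $\fh=\fsp_4$, with $h-2b=6$. If $n=10$, then $h\le13$.

For $\Spin$, the algebra $\fh$ lies in $\fso_p\oplus\fso_q$ or in $\fsp_p\oplus\fsp_q$. For $n=9,10,14$ we get $h\le6,10,21$, while $\tau=\frac{31}4,10,28$. For $n=12$ we have $\tau=18$. Then $h\ge20$ forces $\fh=\fsp_6$ or $\fsp_2\oplus\fsp_6$, with $h-2b=15$ or $16$. For $n=8$, the algebra $\fh$ lies in a copy of $\fsp_2\oplus\fsp_4$. This splits one half-spin representation into summands of dimensions $3$ and $5$, so that representation is not isotypic. Thus every case is contradictory.

\subsubsection{Simple irreducible subalgebras}
Finally let $\fh$ be simple and irreducible on $V$. It is not $\fsl_n$, $\fso_n$ or $\fsp_n$. If $h\le n$, the inequality $h-2\ge\tau$ leaves only $\fsl_2\subset\fso_5$ and $\fsl_3\subset\fso_8$.

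The remaining representations with $h>n$ are listed in \cite{ave}. Up to duality they are:
\begin{itemize}
\item $\Sym^2\CC^m$ ($m\ge3$), $\Lambda^2\CC^m$ ($m\ge5$) and $\Lambda^3\CC^m$ ($m=6,7,8$) for $\fsl_m$;
\item $\Lambda^2_0\CC^{2m}$ ($m\ge3$) for $\fsp_{2m}$, and $\Lambda^3_0\CC^6$ for $\fsp_6$;
\item the spin or half-spin representations of $\fso_m$, for $m=7$ and $9\le m\le14$;
\item the smallest representations of $G_2$, $F_4$, $E_6$ and $E_7$.
\end{itemize}
All have $h<3n$, so Lemma \ref{casimir} gives $n\le9$ for $\SU$ and $n\le17$ otherwise. For $\SU$, the only such entry which is not self-dual is $\Sym^2\CC^3$, and it has $h-2<\tau$. The self-dual entries with $n\le17$ have $(h,n)=(14,7)$, $(21,8)$, $(21,14)$ or $(36,16)$. The last two violate the lemma. The second fixes a line in another $8$-dimensional representation, and is excluded.

Three pairs remain. For $\fsl_2\subset\fso_5$ and $G_2\subset\fso_7$ we have $a=1$, and $\fm$ is the irreducible $7$-dimensional representation. Its weights show that $\delta(c_3)\ge4$. For $\fsl_3\subset\fso_8$ we have $a\le3$, and $\fm_\CC$ is the sum of $\Sym^3\CC^3$ and its dual. The roots of $\fsl_3$ are weights of both summands, so $\delta(c_3)\ge8$ if $c_3$ acts by an inner automorphism. Otherwise it exchanges the summands and $\delta(c_3)\ge10$. All three pairs contradict \eqref{key}. This proves Proposition \ref{cla}.\qed

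\section{Deformations of solutions and the proof of Theorem \ref{mt2}}\label{deformation}

In this section the classes are arbitrary and $\bt\in\Delta^s$. Let $H\subset K$ be closed, with identity component $H^\circ$, and let $\bc$ be an irreducible solution in $H$. Let $D_i$ be the $H^\circ$-conjugacy class of $c_i$, and put $e=\sum\delta(c_i)-2\dim\fm$.

\begin{prop}\label{deform}
\begin{enumerate}
\item We have $e\ge0$. If $e>0$, the irreducible solutions conjugate into $\prod D_i$ form a closed nowhere dense subset of $Z^{irr}_{\bt}$.
\item If $e=0$, every solution is conjugate into $\prod D_i$.
\item There is an irreducible solution for which every closed subgroup containing it is a reduction of the minus 1 type.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be the set of irreducible solutions in $\prod D_i$. At a point $\bc\in Y$, the differential of the product map $\prod D_i\to H$ has image
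\[
\sum_i\Ad(c_1\cdots c_{i-1})(1-\Ad c_i)\fh .
\]
A vector of $\fh$ orthogonal to this is fixed by $c_1$, then by $c_2$, and so on. Hence it is zero. So the product map is a submersion along $Y$, and $Y$ is a manifold of dimension $\sum\dim D_i-\dim H$. In the same way $Z^{irr}_{\bt}$ is a manifold of dimension $\sum\dim C_i-\dim K$.

Consider the conjugation map $f:K\times^{H^\circ}Y\to Z^{irr}_{\bt}$. Its image is closed, as $K$ is compact. At $[1,\bc]$, its differential sends $(X,v)\in\fm\oplus T_{\bc}Y$ to a vector of $\fk^s$ whose $\fm^s$-component is $((1-\Ad c_i)X)_i$. By irreducibility this component vanishes only for $X=0$. So $f$ is an immersion. Since $\dim C_i-\dim D_i=\delta(c_i)$, its codimension is $e$. This proves (1).

If $e=0$, the image of $f$ is also open, so it is all of $Z^{irr}_{\bt}$ by \S\ref{conn}. The tuples conjugate into $\prod D_i$ form a compact set, and $Z^{irr}_{\bt}$ is dense in $Z_{\bt}$. This proves (2).

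An element of $H$ near $c$ is $H^\circ$-conjugate to $c\exp X$ with $X\in\fh^c$ small, and this is $K$-conjugate to $c$ only for $X=0$. So the compact set $C_i\cap H$ is a finite union of $H^\circ$-classes. By \S\ref{facts}(1) there are, up to conjugacy, countably many data $(H,D_1,\dots,D_s)$. By (1) and Baire's theorem, those with $e>0$ do not account for all of $Z^{irr}_{\bt}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
(i) If there is a reduction $H\ne K$ of the minus 1 type, apply Proposition \ref{deform}(2). Suppose that there is none. A solution which is not dense is conjugate into one of finitely many maximal subgroups. So these solutions form a closed set, which is nowhere dense by Proposition \ref{deform}(1) and \S\ref{conn}.

(ii) Let $\Sigma$ be the set of $\bt$ for which a finite maximal subgroup is a reduction of the minus 1 type of some irreducible solution. This set is finite by \S\ref{facts}(1), and its points are rational and rigid.

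Let $\bt\notin\Delta^{den}\cup\Sigma$. Take $\bc$ as in Proposition \ref{deform}(3), and a maximal subgroup $H$ containing it. Then $0\ne\fh\ne\fk$, so $H$ is the normalizer of $\fh$. Let $\bt'\in F(\bt)\cap\Delta^s$ and $\bt(t)=(1-t)\bt+t\bt'$ for $0\le t\le1$. By convexity $\bt(t)\in\Delta^s$. Choose $g_i\in K$ so that the path
\[
c_i(t)=g_i\exp\bigl(2\pi\sqrt{-1}\,\theta_i(t)\bigr)g_i^{-1}
\]
starts at $c_i$. By the definition of $F(\bt)$, the operator $\Ad c_i(t)$ is scalar on each eigenspace of $\Ad c_i$, and is trivial on its fixed space. So it preserves $\fh$. Thus $c_i(t)\in H$ and $\delta(c_i(t))\le\delta(c_i)$.

Let $D_i(t)$ be the $H^\circ$-class of $c_i(t)$. Let $I$ be the set of $t$ for which $\prod D_i(t)$ contains an irreducible solution. Then $0\in I$, and $I$ is open because the product map is a submersion at such a solution. For $t\in I$ we have $e\le0$. So by Proposition \ref{deform} every solution for $\bt(t)$ is conjugate into $\prod D_i(t)$.

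Now let $t_k\in I$ tend to $t$, and choose an irreducible solution $\bc'$ for $\bt(t)$. By the submersion property for $K$, it is a limit of solutions for $\bt(t_k)$. These are conjugate into $\prod D_i(t_k)$. By compactness $\bc'$ is conjugate into $\prod D_i(t)$, so $t\in I$. Therefore $I=[0,1]$, and every solution for $\bt'$ is conjugate into $H$.
\end{proof}

\begin{Cor}\label{gen}
Suppose that $\bt$ is not rigid, and that the roots take pairwise distinct values, all different from $1$, on $\exp(2\pi\sqrt{-1}\,\theta_1)$. Then a dense solution exists if and only if $\bt\in\Delta^\circ$ and some tuple in $C_2\times\dots\times C_s$ generates a dense subgroup of $K$.
\end{Cor}
\begin{proof}
Necessity is clear. Conversely, $\bt\in\Delta^s$ by Lemma \ref{interior}. A generating tuple gives a point $(\theta_1',\theta_2,\dots,\theta_s)$ of $\Delta^{den}$. This point lies in $F(\bt)$, which imposes no condition on the first coordinate. Apply Theorem \ref{mt2}(ii).
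\end{proof}

We end with the verifiable criterion. Fix a representation $U$ of $G$ such that $U^H\ne U^K$ for all proper closed subgroups $H\subset K$. One exists by \S\ref{facts}(1) and the Peter--Weyl theorem. If $\bt$ is not rigid, only infinite $H$ matter, and \emph{we may simply take $U=\mathrm{End}(\fk_\CC)$}.

For $\mathbf g=(g_i)\in G^s$, let $S(\mathbf g,\bt)$ be the space of rational maps $u:\PP^1\dashrightarrow U$, regular outside $\cR$, such that
\[
\mathrm{ord}_{p_i}\,(g_i^{-1}u)_\mu\ge-\mu(\theta_i)\qquad\text{for all $i$ and all weights $\mu$ of $U$.}
\]
Here the subscript denotes the component of weight $\mu$. This is the solution space of a finite linear system whose coefficients are regular functions of $\mathbf g$. It contains the constants $U^K$.

\begin{Cor}\label{test}
A point $\bt\in\Delta^s$ lies in $\Delta^{den}$ if and only if $S(\mathbf g,\bt)=U^K$ for generic $\mathbf g$.
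\end{Cor}
\begin{proof}
If $\bt$ is irrational, replace it by a nearby rational point outside $\Sigma$ with the same flat and the same integral values among the $\mu(\theta_i)$. This does not change $S(\mathbf g,\bt)$. By Theorem \ref{mt2}(ii) it does not change membership in $\Delta^{den}$.

For rational $\bt$, \cite[\S8]{bs} identifies $Z^{irr}_{\bt}/K$ with the stable locus in an irreducible moduli space of parahoric torsors. As in \cite[\S3]{bp}, the trivial bundle with generic Borel structures $g_iB$ gives a stable torsor, and these torsors fill a dense open subset. Such a torsor is the descent of a flat unitary bundle on a Galois cover of $\PP^1$. The space $S(\mathbf g,\bt)$ consists of the invariant holomorphic sections of the associated bundle with fibre $U$. Holomorphic sections of a flat unitary bundle on a compact curve are flat. So $S(\mathbf g,\bt)\cong U^{\bc}$, where $\bc$ is the corresponding solution.

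If $\bt\in\Delta^{den}$, then by Theorem \ref{mt2}(i) some such $\bc$ is dense. Then $S(\mathbf g,\bt)=U^K$ for that $\mathbf g$, and hence for generic $\mathbf g$. Otherwise every $\bc$ is conjugate into a proper subgroup $H$ of the minus 1 type, which is infinite unless $\bt$ is rigid. Then $\dim U^{\bc}\ge\dim U^H>\dim U^K$.
\end{proof}

\end{document}
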